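# QUANTUM BIRTH OF A HOT UNIVERSE WITH FIELD FLUCTUATIONS. EXACT TUNNELLING CRITERION AND A LOWER LIMIT ON THE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a FRW universe with de Sitter vacuum, radiation and strings which tunnels from a discrete energy level, including the fluctuations of a scalar field of effective mass $M$. In the leading semiclassical approximation, a mode can leave the barrier in a normalizable state if and only if $\sin^2\theta>\sin^2\pi\Delta$, apart from one explicit degenerate case. Here $\theta$ is its phase over one cycle in the well, $\Delta(3-\Delta)=M^2/H^2$, and $H$ is the de Sitter expansion rate. The criterion is exact in the mass, the wave number and the amount of radiation, and it covers non-Gaussian states. For the homogeneous mode it gives a lower limit on the birth temperature whose ratio to the upper limit depends only on $M/H$. For a light field this ratio is $0.94\,(M/H)^{1/4}$, which is asymptotically sharp. On a sphere or a flat torus, all modes tunnel normalizably only for $M^2=0$ and $M^2=2H^2$. For $M\ge 3H/2$ no mode does.

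## 1. Introduction

A universe containing radiation and a positive vacuum energy can have two classically allowed ranges of the scale factor, separated by a barrier. With the condition $\psi(0)=0$ proposed by DeWitt in 1967 [1] and the outgoing wave condition of Vilenkin [2], the inner range is a well with quasistationary levels. In 2002 Dymnikova and Fil'chenkov [3] described the birth of a hot universe as the decay of such a level. Their main result is a lower limit on the birth temperature, set by the zero-point energy of the well. They also estimated the tunnelling probability, and related the CMB anisotropy to the level width. Their wave function depends on the scale factor alone.

In 1984 Rubakov [4] found that field excitations can grow catastrophically under the barrier. The effect was studied numerically by Levkov, Rebbi and Rubakov [5]. Bouhmadi-López, Garay and González-Díaz [6] examined it with the regularity condition of Vachaspati and Vilenkin [7] and obtained equations of Lamé type. In 2002–2003 Hong, Vilenkin and Winitzki [8, 9] showed that a suitably chosen state, their Gaussian vacuum, tunnels with negligible particle creation. They imposed no reflecting condition at $a=0$. For a universe sitting on a discrete level, the state of the field cannot be chosen freely.

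In 2006 Sarangi, Schalm, Shiu and van der Schaar [10] used the Lamé equation to compute an exact scalar spectrum in a closed universe with radiation and vacuum energy. In 2019 Damour and Vilenkin [11] observed that stationarity of an oscillating universe forces each mode into a Floquet state. They checked on examples that this state differs from the single state allowed by an unbounded forbidden region. A finite barrier allows an interval of states, so their argument does not decide the tunnelling problem. Recent work on birth through wormholes and small throats [12–14] uses other boundary conditions.

In this paper we decide, for the model of [3], which modes of a free scalar field can tunnel from a level. From the answer we derive a lower limit on the temperature that is parametrically higher than that of [3]. We also obtain the correction to the penetration factor and the number of created particles.

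The approximation is that of [9, 11], and the stationarity argument is taken from [11]. We use two classical tools. One is the commutator trace of the Lamé monodromy, applied recently to a geometric problem in [15]. The other is Hardy's proof of his uncertainty principle [16]. To our knowledge the criterion (19) below and its consequences for massive fields are new.

## 2. Model

In the Planck units of [3] the background obeys

$$
-\frac12\frac{d^2\psi}{da^2}+(U-E)\psi=0,\qquad U=\frac12\left(\kappa a^2-H^2a^4\right). \tag{1}
$$

Here $H^{-1}=a_0$ is the de Sitter radius and $E$ measures the amount of radiation. The parameter $\kappa=k-B_2>0$ combines the curvature $k=0,\pm1$ with the string density $B_2$. We take the spatial sections to be compact.

For $0<E<\kappa^2/8H^2$ the classical motion in conformal time $\eta$ is

$$
a'^2=2(E-U)=H^2(a_1^2-a^2)(a_2^2-a^2). \tag{2}
$$

The well is $0<a<a_1$, and the classical evolution after birth starts at $a_2>a_1$. The ratio of the radiation density to the vacuum density is $2E/H^2a^4$. For a fixed number $N_*$ of radiation species, the temperature $\Theta$ at $a_2$ is therefore given by

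$$
\gamma\equiv\frac{a_1^2}{a_2^2}=\left(\frac{\Theta}{\Theta_{max}}\right)^4,\qquad
\Theta_{max}=\left(\frac{30\,\varepsilon_{vac}}{\pi^2N_*}\right)^{1/4}. \tag{3}
$$

The temperature $\Theta_{max}$ is the upper limit of [3]. The lower limit found there is

$$
\Theta_{min}/\Theta_{max}=(l_{Pl}/a_0)^{1/2}\kappa^{-3/8}. \tag{4}
$$

The solution of (2) is

$$
a=a_1\,\mathrm{sn}\,z,\qquad z=Ha_2\eta, \tag{5}
$$

with elliptic parameter $\gamma$ and quarter periods $K,K'$. The well corresponds to real $z$, and the barrier to the segment from $K$ to $K+iK'$. One cycle in the well lasts $\eta_0=2K/Ha_2$.

We add a free scalar field with mass $m$, curvature coupling $\xi$ and zero background value. Eq. (2) gives $a''/a=2H^2a^2-\kappa$, so the scalar curvature satisfies $a^2R=12H^2a^2+6B_2$. A harmonic with Laplace eigenvalue $-\lambda$ then obeys

$$
\varphi''+2\frac{a'}{a}\varphi'+(p^2+M^2a^2)\varphi=0,\qquad
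p^2=\lambda+6\xi B_2,\quad M^2=m^2+12\xi H^2. \tag{6}
$$

We assume that $p^2$ and $M^2$ are non-negative and not both zero. In the absence of anisotropic stress, gravitons obey (6) with $M=0$ and $p^2=\lambda+2k$. We write

$$
\mu=\frac{M^2}{H^2}=\Delta(3-\Delta),\qquad \Delta=\frac32-\sqrt{\frac94-\mu}. \tag{7}
$$

The amplitude $\chi=a\varphi$ is an oscillator with frequency $\omega$, and the Wheeler–DeWitt equation becomes

$$
\left[-\tfrac12\partial_a^2+U-E-\hat h\right]\Psi=0,\qquad
\hat h=\tfrac12\left(-\partial_\chi^2+\omega^2\chi^2\right),\qquad
\omega^2=p^2+\kappa+(M^2-2H^2)a^2. \tag{8}
$$

We impose $\Psi(0,\chi)=0$ and the outgoing condition at large $a$.

For $\xi=1/6$, Eq. (8) is the equation used in [4, 9]. For other couplings it follows after a redefinition of $a$ at second order in the field. Imposing DeWitt's condition in these variables, in which the Hamiltonian is regular at $a=0$, is then part of the definition of the model. It differs from the condition at fixed unscaled amplitude examined in [17].

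We work to leading order in $(l_{Pl}/a_0)^2\kappa^{-3/2}$ at fixed $\gamma$, $\mu$ and $p^2/\kappa$. Thus the level is highly excited and the back reaction of the mode is neglected. No further approximation is made.

Each WKB branch of $\psi$ is multiplied by a field factor $\phi$. Substitution in (8) gives

$$
i\,\partial_\eta\phi=\hat h\phi,\qquad\qquad \partial_\tau\phi=+\hat h\phi. \tag{9}
$$

The first equation holds in the allowed regions. The second holds on the decreasing branch under the barrier, where $da/d\tau=\sqrt{2(U-E)}$.

The field factors of branches which meet at a turning point are proportional, and the increasing branch is negligible at $a_1$ [7, 9]. DeWitt's condition makes the contracting and expanding factors proportional at $a=0$ as well. Hence the factor $\phi_1$ at $a_1$ is an eigenvector of the evolution operator $\hat P$ for one cycle $a_1\to0\to a_1$. Its eigenphase only shifts the Bohr–Sommerfeld condition.

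We call a mode *regular* if $\hat P$ has a normalizable eigenvector $\phi_1$ which is carried by (9) into a normalizable state $\phi_2$ at $a_2$. The outgoing current is proportional to $\|\phi_2\|^2$. Regularity is therefore necessary for the Gamow formula to describe the birth of a single FRW geometry. Its failure is the catastrophe of [4], interpreted in [8] as dominance of highly excited branches.

Let us first find the eigenvectors in the well. Let $A$ be the matrix which advances $(u,u')$ through one cycle starting at $a_1$, where $u''+\omega^2u=0$. Its diagonal elements are equal, because $\omega^2$ is even about the turning point. We define

$$
\sin^2\theta=1-\tfrac14(\mathrm{tr}A)^2 .
$$

A unitary operator is fixed up to a phase by the linear canonical map which it implements. Three cases are possible:

i) $|\mathrm{tr}A|<2$. Then, for a unique $\sigma>0$,

$$
A=\cos\theta+J_\sigma\sin\theta,\qquad J_\sigma=\begin{pmatrix}0&1/\sigma\\-\sigma&0\end{pmatrix}. \tag{10}
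$$

Up to a phase, $\hat P=e^{-i\theta\hat N}$, where $\hat N$ is the number operator with ground state $e^{-\sigma\chi^2/2}$.

ii) $|\mathrm{tr}A|\ge2$ and $A\ne\pm1$. Then $\hat P^2$ is equivalent, up to a phase, to a dilation or to multiplication by $e^{\pm i\chi^2}$. Its spectrum is purely continuous, and the mode is not regular.

iii) $A=\pm1$. Then every state of definite parity is an eigenvector.

Under the barrier the mode equation is $\ddot u=\omega^2u$, with a dot denoting $d/d\tau$. Take the solutions with $(u,\dot u)=(1,0)$ and $(0,1)$ at $a_1$, and denote their data at $a_2$ by $(c,\dot c)$ and $(s,\dot s)$. Then $c\dot s-s\dot c=1$.

All four numbers are positive. Indeed, $\varphi=u/a$ satisfies $d(a^2\dot\varphi)/d\tau=a^2(p^2+M^2a^2)\varphi$, and $\dot a=0$ at both ends. The second equation (9) is solved by the oscillator kernel

$$
\phi_1(x)=\frac1{\sqrt{2\pi s}}\int\exp\left(-\frac{cx^2-2xy+\dot s\,y^2}{2s}\right)\phi_2(y)\,dy. \tag{11}
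$$

Put $\sigma_-=\dot c/\dot s$ and $\sigma_+=c/s$, so that $\sigma_-<\sigma_+$. If $\sigma_-<\sigma<\sigma_+$, the state $\phi_1=(\sigma/\pi)^{1/4}e^{-\sigma x^2/2}$ is produced by the normalizable function

$$
\phi_2=\frac{(\sigma/\pi)^{1/4}}{\sqrt{c-\sigma s}}\,e^{-Sy^2/2},\qquad S=\frac{\sigma\dot s-\dot c}{c-\sigma s}. \tag{12}
$$

In case iii) any $\sigma$ in this interval may be used, so the mode is regular.

In case i) we must show that no other eigenvector succeeds when the Gaussian fails. For rational $\theta/\pi$ the eigenspaces are infinite-dimensional, so it is not enough to test number states. The exponent in (11) can be written in two ways:

$$
-\frac{\sigma_-x^2}{2}-\frac{\dot s}{2s}\left(y-\frac{x}{\dot s}\right)^2
=-\frac{\sigma_+}{2}\left(x-\frac yc\right)^2-\frac{\dot c\,y^2}{2c}.
$$

Convolution with a Gaussian is bounded on $L^2$. Hence $\phi_2\in L^2$ implies

$$
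e^{\sigma_-x^2/2}\phi_1(x)\in L^2,\qquad e^{q^2/2\sigma_+}\tilde\phi_1(q)\in L^2, \tag{13}
$$

where $\tilde\phi_1$ is the Fourier transform.

Suppose $\sigma\le\sigma_-$, and rescale $x$ so that $\sigma=1$. Then $b=e^{x^2/2}\phi_1$ belongs to $L^2$. The Bargmann transform

$$
f(v)=\int e^{-v^2/2+\sqrt2\,vx-x^2/2}\phi_1\,dx=\int e^{-(x-v/\sqrt2)^2}b(x)\,dx
$$

is entire, tends to zero along the real axis, and satisfies $|f(v)|\le Ce^{(\mathrm{Im}\,v)^2/2}$.

The transform maps the $N$-th number state to a nonzero multiple of $v^N$. For an eigenvector of $\hat P$ we therefore have $|f(e^{i\theta}v)|=|f(v)|$. The same bound then holds with $\mathrm{Im}\,v$ replaced by the distance to any of the lines $e^{ij\theta}\mathbb R$, $j\in\mathbb Z$. Since $\sin\theta\neq0$, finitely many of these lines cut the plane into sectors of opening at most $\pi/2$.

Rotate one such sector to $0\le\arg v\le\alpha$, and consider $f(v)e^{i\epsilon v^2}$ with small $\epsilon>0$. Its modulus is at most $C$ on the ray $\arg v=\alpha$ and in the wedge $0\le\mathrm{Im}\,v\le4\epsilon\,\mathrm{Re}\,v$. The rest of the sector has opening less than $\pi/2$, and the function has order at most two. By the Phragmén–Lindelöf principle it is bounded by $C$ there too.

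Letting $\epsilon\to0$, we find that $f$ is bounded in the whole plane. It is therefore constant, and so zero. Thus $\phi_1=0$.

For $\sigma\ge\sigma_+$ the same argument applies to $\tilde\phi_1$, since the Fourier transform commutes with $\hat P$ when $\sigma=1$. We conclude that in case i) the mode is regular exactly when

$$
\sigma_-<\sigma<\sigma_+. \tag{14}
$$

It remains to compare $\sigma$, which is determined by the well, with $\sigma_\pm$, which are determined by the barrier. Define $\rho>0$, $\sigma_0$ and $r$ by

$$
\cosh\rho=c\dot s+s\dot c,\qquad \sigma_0=\sqrt{\sigma_-\sigma_+},\qquad r=\sigma/\sigma_0 .
$$

The Wronskian relation gives $2s\dot s=\sigma_0^{-1}\sinh\rho$, $\;2c\dot c=\sigma_0\sinh\rho$ and $\sigma_\pm/\sigma_0=[\coth(\rho/2)]^{\pm1}$. Condition (14) becomes

$$
|r-r^{-1}|\,\sinh\rho<2. \tag{15}
$$

By reflection symmetry about $a_2$, the matrix which advances $(u,\dot u)$ through the Euclidean cycle $a_1\to a_2\to a_1$ is

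$$
\begin{pmatrix}\dot s&s\\ \dot c&c\end{pmatrix}\begin{pmatrix}c&s\\ \dot c&\dot s\end{pmatrix}
=\begin{pmatrix}\cosh\rho&\sigma_0^{-1}\sinh\rho\\ \sigma_0\sinh\rho&\cosh\rho\end{pmatrix}. \tag{16}
$$

Since $\dot u=iu'$, this cycle acts on $(u,u')$ as $A_E=\cosh\rho+iJ_{\sigma_0}\sinh\rho$.

In the variable $z$ the mode equation is the Lamé equation

$$
\frac{d^2u}{dz^2}+\left[\frac{p^2+\kappa}{H^2a_2^2}-(2-\mu)\,\gamma\,\mathrm{sn}^2z\right]u=0, \tag{17}
$$

whose coefficient has periods $2K$ and $2iK'$. The rectangle with corners $K$, $3K$, $3K+2iK'$, $K+2iK'$ contains a single pole, at $z_*=2K+iK'$. Near it $\gamma\,\mathrm{sn}^2z\simeq(z-z_*)^{-2}$.

The local exponents at $z_*$ are $\Delta-1$ and $2-\Delta$. The monodromy around the pole therefore has trace $2\cos2\pi\Delta$, whether or not logarithms occur. By periodicity, continuation around the rectangle is $A_E^{-1}A^{-1}A_EA$. All these matrices have unit determinant, so

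$$
\det(AA_E-A_EA)=2-\mathrm{tr}\left(A_E^{-1}A^{-1}A_EA\right)=4\sin^2\pi\Delta .
$$

In particular, case iii) can occur only for integer $\Delta$. In case i) direct multiplication gives

$$
AA_E-A_EA=i\sin\theta\,\sinh\rho\,(r-r^{-1})\,\mathrm{diag}(1,-1).
$$

Comparing determinants, we obtain the exact relation

$$
|r-r^{-1}|\,\sinh\rho=2Q,\qquad Q=\left|\frac{\sin\pi\Delta}{\sin\theta}\right|. \tag{18}
$$

The barrier data now drop out of (15), which reduces to $Q<1$. In case ii) we have $\sin^2\theta\le0$, while $\sin^2\pi\Delta\ge0$ for all $\mu\geq 0$. This proves the following criterion.

*A mode with $A\neq\pm1$ is regular if and only if*

$$
\sin^2\theta>\sin^2\pi\Delta. \tag{19}
$$

*The case $A=\pm1$ requires integer $\Delta$ and is always regular.*

Entanglement between modes does not change the answer. For a finite set of modes, both $\hat P$ and the kernel (11) are tensor products. If one factor of $\hat P$ has purely continuous spectrum, so has the product. Otherwise we project a joint eigenvector on number states of all modes but one. Some projection is nonzero, and it is a one-mode eigenvector of the form (11). Hence the set is regular exactly when each of its modes is.

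The authors of [9] also demand normalizability on the increasing branch, which continues (9) through the second half of the Euclidean cycle. Repeating the argument with the matrix (16) gives $\tanh\rho<r<\coth\rho$, that is, $2Q\cosh\rho<1$. This is stronger than (19), so our negative conclusions hold with their requirement too. It is satisfied in case i) whenever $\Delta$ is an integer.

We now turn to the temperature. Consider the homogeneous mode of a minimally coupled field, or of a field with any coupling in the absence of strings. Then $p=0$. Since $\kappa=H^2a_2^2(1+\gamma)$, Eq. (17) becomes

$$
u_{zz}+\left[1+\gamma-(2-\mu)\gamma\,\mathrm{sn}^2z\right]u=0, \tag{20}
$$

which contains neither $k$ nor $B_2$. Let $0<\mu<9/4$ and $\mu\ne2$, and let $d$ be the distance from $\Delta$ to the nearest integer.

Let $u_e$ and $u_o$ be the solutions with $(u,u_z)=(1,0)$ and $(0,1)$ at $z=0$. The coefficient in (20) is even, so $\frac12\mathrm{tr}A=2Y-1$, where $Y=u_e\,du_o/dz$ at $z=K$. Thus $\sin^2\theta=4Y(1-Y)$, and (19) reads

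$$
\sin^2(\pi d/2)<Y<\cos^2(\pi d/2). \tag{21}
$$

The functions $\mathrm{sn}$ and $\mathrm{cn}$ obey

$$
\mathrm{sn}_{zz}=-(1+\gamma-2\gamma\,\mathrm{sn}^2)\,\mathrm{sn},\qquad \mathrm{cn}_{zz}=-(1-2\gamma\,\mathrm{sn}^2)\,\mathrm{cn}.
$$

Integrating the Wronskians with $u_o$ and $u_e$ gives

$$
\mathrm{sn}^2\frac{d}{dz}\frac{u_o}{\mathrm{sn}}=-\mu\gamma\int_0^z\mathrm{sn}^3\,u_o\,dz,\qquad
\mathrm{cn}^2\frac{d}{dz}\frac{u_e}{\mathrm{cn}}=-\gamma\int_0^z(1+\mu\,\mathrm{sn}^2)\,\mathrm{cn}\,u_e\,dz. \tag{22}
$$

At $z=K$ the left-hand sides are $du_o/dz$ and $\sqrt{1-\gamma}\,u_e$. Hence

$$
Y=\frac{\mu\gamma^2}{\sqrt{1-\gamma}}\left(\int_0^K\mathrm{sn}^3\,u_o\,dz\right)\left(\int_0^K(1+\mu\,\mathrm{sn}^2)\,\mathrm{cn}\,u_e\,dz\right). \tag{23}
$$

Suppose $\gamma\le1/2$. The bracket in (20) is then at most $13/8$, and $K\le\pi/\sqrt2$. Since $K\sqrt{13/8}<\pi$, Sturm's comparison theorem shows that no nonzero solution has two zeros in $[0,K]$.

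It follows that $u_o>0$ on $(0,K]$, and (22) gives $u_o\le\mathrm{sn}$. Likewise $u_e\le\mathrm{cn}$ as long as $u_e$ is positive, and after its zero $u_e$ stays negative. Insert these bounds in (23), substitute $\mathrm{sn}\,z=\sin t$, and use $dz\le dt/\sqrt{1-\gamma}$. We get

$$
Y\le\frac{\mu\gamma^2}{(1-\gamma)^{3/2}}\cdot\frac{3\pi}{16}\cdot\frac{\pi}{16}(4+\mu)
\le\frac{3\pi^2}{256}\,\mu(4+\mu)\,\frac{\gamma^2}{(1-\gamma)^2}. \tag{24}
$$

Together with (21), this requires $\gamma/(1-\gamma)>g$, where

$$
g=\frac{16\,\sin(\pi d/2)}{\pi\sqrt{3\mu(4+\mu)}}. \tag{25}
$$

We always have $g<1$. For $\mu\ge1$ this follows from $g\le16/(\pi\sqrt{30})$. For $\mu\le1$ we have $d=\Delta\le2\mu/5$, so $g\le8d/\sqrt{12\mu}<0.93$. The inequality $\gamma/(1-\gamma)>g$ therefore holds for $\gamma>1/2$ as well, and we arrive at the lower limit.

*The homogeneous mode can be regular only if*

$$
\Theta>\left(\frac{g}{1+g}\right)^{1/4}\Theta_{max}. \tag{26}
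$$

For a light field this limit cannot be improved. Put $\gamma=\beta\sqrt\mu$ and let $\mu\to0$. Then $u_o\to\sin z$, $u_e\to\cos z$ and $d/\mu\to1/3$. Eq. (23) gives $Y\to0$ and $Y/\sin^2(\pi d/2)\to27\beta^2/16$. By (21), the mode is regular for small $\mu$ if $\beta>4/(3\sqrt3)$, and irregular if $\beta<4/(3\sqrt3)$. The true threshold is thus

$$
\frac{\Theta}{\Theta_{max}}=\left(\frac{4}{3\sqrt3}\,\frac MH\right)^{1/4}(1+o(1)), \tag{27}
$$

in agreement with (26).

For the GUT-scale values of [3], $a_0=10^8\,l_{Pl}$ and $\kappa=3\cdot10^{-6}$, Eq. (4) gives $\Theta_{min}\approx0.012\,\Theta_{max}$. For $\kappa=1$ it gives $10^{-4}\,\Theta_{max}$. A field with $M^2=0.03H^2$ has $g\approx0.133$, and in both cases (26) requires

$$
\Theta>0.58\,\Theta_{max}. \tag{28}
$$

The ratio (4) vanishes in the semiclassical limit, whereas the ratio in (26) stays fixed. The few lowest levels of the well are not semiclassical and lie outside our derivation.

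Next we evaluate the effect of a regular mode in the Gaussian state (12), in case i). At fixed $E$ it multiplies the Gamow penetration factor by $Z=\|\phi_2\|^2$. From (12),

$$
Z^{-2}=\frac{(c-\sigma s)(\sigma\dot s-\dot c)}{\sigma}=\cosh\rho-\tfrac12(r+r^{-1})\sinh\rho .
$$

With (18) this becomes

$$
Z=\left(\cosh\rho-\sqrt{\sinh^2\rho+Q^2}\right)^{-1/2}. \tag{29}
$$

For $Q=0$ it is the zero-point factor $e^{\rho/2}$. It diverges as $Q\to1$, at the boundary of (19).

The Gaussian vacuum of [9] is the state periodic over the Euclidean cycle, that is, $r=1$. Let $S_0$ be its exponent at $a_2$. Eq. (12) can be written as

$$
\frac S{S_0}=\frac{r-\tanh(\rho/2)}{1-r\tanh(\rho/2)} .
$$

The squeezing parameter of the newborn state is therefore

$$
\zeta=\frac{S-S_0}{S+S_0}=e^{\rho}\,\frac{r-1}{r+1},
$$

and $|\zeta|<1$ for a regular mode. Eq. (18) gives $Q=|\zeta|(1-e^{-2\rho})/(1-e^{-2\rho}\zeta^2)\le|\zeta|$. The mean number of particles relative to that vacuum satisfies

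$$
\langle N\rangle=\frac{\zeta^2}{1-\zeta^2}\ge\frac{\sin^2\pi\Delta}{\sin^2\theta-\sin^2\pi\Delta}\ge\tan^2\pi\Delta. \tag{30}
$$

This bound does not decrease with the wave number.

Let us now consider all modes together. There are three regimes.

i) A heavy field, $M\ge3H/2$. Here $\Delta=3/2-i\nu$ with real $\nu$, so $\sin^2\pi\Delta=\cosh^2\pi\nu\ge1$. *No mode is regular at any temperature.* The same holds for $M^2=5H^2/4$, where $\Delta=1/2$.

ii) Any other non-integer $\Delta$. The standard estimate for Hill's equation [18] is $\frac12\mathrm{tr}A=\cos p\eta_0+O(1/p)$ as $p\to\infty$. On a sphere or a flat torus the spectrum contains a sequence $p_j=jp_0+O(1/j)$. By Dirichlet's approximation theorem, $\sin p_j\eta_0\to0$ along a subsequence. Hence *infinitely many modes are irregular at every temperature.* If $p_0\eta_0/\pi$ is irrational, equidistribution shows that the irregular modes have density $2d$ in the sequence.

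iii) Integer $\Delta$, which means $M^2=2H^2$ or $M^2=0$. In the first case $\omega$ is constant and every mode is regular. In the second case, for $p>0$, Eq. (17) has Hermite's solution [19]

$$
u=\sqrt X\exp\left(iW\!\int\frac{d\eta}{X}\right),\qquad X=p^2+H^2a^2,\qquad
W^2=p^2(p^2+H^2a_1^2)(p^2+H^2a_2^2). \tag{31}
$$

To verify it, one checks with (2) that $\frac12XX''-\frac14X'^2+\omega^2X^2=W^2$. The functions $u$ and $u^*$ are independent and bounded in the well, so $|\mathrm{tr}A|<2$ or $A=\pm1$. Hence *every mode is regular at every temperature.*

In the massless case the Gaussian exponent $-iu'/u=(W-iH^2aa')/X$ is periodic in the well and continues through the barrier. Unless $A=\pm1$, it is the only stationary exponent with positive real part. In this state $\langle\chi^2\rangle=X/2W$, and at late times

$$
\langle\varphi^2\rangle\to\frac{H^2}{2p^3}\left[\left(1+\frac{p_*^2}{p^2}\right)\left(1+\gamma\,\frac{p_*^2}{p^2}\right)\right]^{-1/2},\qquad p_*^2=\frac{\kappa}{1+\gamma}. \tag{32}
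$$

Exact spectra of this kind go back to [10]. What is added here is that the boundary conditions select the state.

For $p^2\gg\kappa$ the amplitude (32) is independent of both $\kappa$ and $\Theta$. These fluctuations, which include the tensor contribution to the CMB anisotropy, therefore impose no counterpart of the estimate $\kappa\sim10^{-6}$ inferred in [3] from the level width. We have not treated scalar metric perturbations.

## 3. Conclusions

A universe born from a discrete level has the stationary states of its fields fixed by the well. Whether such a state survives the barrier is decided by the single inequality $\sin^2\theta>\sin^2\pi\Delta$. It holds for all masses, wave numbers and semiclassical levels, and it includes non-Gaussian and entangled states.

For the homogeneous mode of a massive scalar, the inequality gives the lower limit (26) on the birth temperature. Its ratio to the upper limit is independent of the Planck scale, the curvature and the string density, and it is sharp for a light field. For $M^2=0.03H^2$ it confines the temperature to within a factor of two of the upper limit, while the range in [3] spans about two orders of magnitude. The limit applies to any set of modes containing the homogeneous one.

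When arbitrarily short waves are included, on a sphere or a flat torus, regular birth is possible if and only if $M^2=0$ or $M^2=2H^2$. Gravitons and massless conformal scalars pass this test, and for them the Gaussian vacuum of [9] is stationary in the well. For every other mass, stationarity leads to the catastrophe found by Rubakov.

These results are of leading semiclassical order and rely on DeWitt's condition in the variables (8). Where the criterion fails, the Gamow probability for a single FRW background does not apply. Finding the probability which replaces it requires the back reaction of the excited field, which we have not computed.
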